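\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\kl}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of the Stability of\\ Mean-Field Variational Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

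\begin{document}
\maketitle

\begin{abstract}
Mean-field variational inference (MFVI) replaces a probability distribution by the closest product measure in Kullback--Leibler divergence. Sheng, Wu, Gonz\'alez-Sanz and Nutz proved that, for strongly log-concave targets, this approximation obeys a dimension-free Lipschitz bound in the 2-Wasserstein distance. We give an elementary proof under weaker hypotheses. On the segment joining two optimizers, the two objectives are functions of one real variable that differ by a potential energy, and the bound follows by comparing slopes at the endpoints. The same comparison gives a dimension-free bound for the optimal value. We also give a short proof of their differentiability theorem, with three of its assumptions removed.
\end{abstract}

\section{Introduction}

Let $\pi(\mathrm{d}x)=Z^{-1}e^{-V(x)}\dd x$ be a probability measure on $\R^d$. Mean-field variational inference (MFVI) substitutes for $\pi$ a product measure of minimal Kullback--Leibler (KL) divergence,
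\begin{equation}\label{eq:MFVI}
  \nu^*\in\argmin_{\nu\in\cP(\R)^{\otimes d}}\kl{\nu}{\pi}. \tag{MFVI}
\end{equation}
Suppose that the potential $V$ is $\alpha$-strongly convex. Lacker, Mukherjee and Yeung \cite{LMY} showed, under a growth condition, that the optimizer is then unique. Sheng, Wu, Gonz\'alez-Sanz and Nutz \cite{SWGN} went on to prove that it is stable: if $\tilde\nu^*$ is the optimizer for a second strongly convex potential $\tilde V$, then, again under a growth condition,
\begin{equation}\label{eq:intro}
  \cW_2(\tilde\nu^*,\nu^*)\le\frac{\|\nabla\tilde V-\nabla V\|_{L^2(\tilde\nu^*)}}{\alpha}.
\end{equation}
This is their main theorem and the basis of their statistical applications. A second theorem of \cite{SWGN} states that the optimizer is differentiable along suitable families of potentials. The present note gives short, self-contained proofs of both.

To our knowledge, \cite{SWGN} contains the only earlier proof of \eqref{eq:intro} in its generality. That proof transfers \eqref{eq:MFVI} to a Gaussian Sobolev space, using the structure theorem of \cite{LMY} and Caffarelli's contraction theorem \cite{Caf}. It then establishes an Euler--Lagrange equation at each optimizer, by integrating by parts against truncated test functions, and finally removes the truncation. For more regular potentials, other routes can be assembled from the literature. If the Hessians are bounded, one can use Lacker's projected log-Sobolev inequality or couple two McKean--Vlasov diffusions, as in \cite[Section~2.2]{Lac}. Under polynomial growth, one can use Wasserstein subdifferential calculus, as in Arnese and Lacker \cite{AL}. All these routes first express the score of an optimizer through the gradient of its potential, and then need an integration by parts or stochastic calculus to exploit it. Our proof of \eqref{eq:intro} omits both steps.

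\paragraph{Methodology}
Join $\tilde\nu^*=\mu_0$ to $\nu^*=\mu_1$ by interpolating their marginal quantile functions linearly, and let $D$ be the length of this segment. The function $f(t)=\kl{\mu_t}{\pi}$ is $\alpha D^2$-strongly convex and minimal at $t=1$. Adding $w(t)=\int(\tilde V-V)\dd\mu_t$ turns it into the other objective, which is minimal at $t=0$. Therefore
\[
  \alpha D^2\le f'(1-)-f'(0+)\le w'(0+)\le D\,\|\nabla\tilde V-\nabla V\|_{L^2(\tilde\nu^*)}.
\]
The slopes of $f$ exist by convexity and are never computed. Only $\tilde V-V$ is differentiated, so only this difference needs a growth condition.

The ingredients are classical. Convexity along the segment is McCann's displacement convexity \cite{McC}, applied to MFVI in \cite{LMY} and to transport inequalities by Otto and Villani \cite{OV}. The description of product measures by maps from a Gaussian is taken from \cite{JCP,SWGN}. Estimating the distance between two minimizers through the difference of the objectives is a standard device in perturbation analysis \cite[Section~4.4]{BS}. Our contribution is to observe that this device makes the first-order theory unnecessary for \eqref{eq:intro}.

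For differentiability, we follow \cite{SWGN} in subtracting two Euler--Lagrange equations. The resulting linear equation has coefficients that converge only in measure. In \cite{SWGN}, the error in the coefficients multiplies the difference quotient, which calls for an $L^p$ estimate with $p>2$. We let it multiply the fixed limit, as in Strang's first lemma for finite elements \cite[Section~4.1]{Cia}. Dominated convergence then suffices.

\paragraph{Results}
Theorem~\ref{thm:Lip} gives \eqref{eq:intro} under assumptions implied by those of \cite{SWGN}. Corollary~\ref{cor:reward} sharpens their bound for the optimal value, and Theorem~\ref{thm:diff} contains their differentiability theorem. Their $\cW_p$ estimates and explicit moment bounds are neither used nor reproved.

\paragraph{Organization}
Section~\ref{sec:results} states the results. Lipschitz stability is proved in Section~\ref{sec:Lip} and differentiability in Section~\ref{sec:diff}. Section~\ref{sec:tech} contains two elementary lemmas, neither of which is needed for Theorem~\ref{thm:Lip}.

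\subsection{Notation and Preliminaries}

We write $|\cdot|$ for the Euclidean norm and identify absolutely continuous measures with their densities. For $\alpha>0$, a function $V$ is \emph{$\alpha$-convex} if $V-\frac\alpha2|\cdot|^2$ is convex. An \emph{optimizer for $V$} is a solution of \eqref{eq:MFVI} with $\pi\propto e^{-V}$. One exists because the product measures form a weakly closed set and $\kl{\cdot}{\pi}$ has weakly compact sublevel sets. The minimum is finite, as the uniform law on a cube shows. For a product measure $\nu$, we denote by $\nu_{-i}$ the product of all marginals but the $i$-th.

Let $\rho_1=\cN(0,1)$, with distribution function $\Phi$, and let $\rho=\rho_1^{\otimes d}$. The \emph{transport map} of a product measure $\nu$ is
\[
  T(u)=(T_1(u_1),\dots,T_d(u_d)),\qquad T_i=F_i^{-1}\circ\Phi,
\]
where $F_i^{-1}$ is the quantile function of $\nu_i$. It satisfies $T_\sharp\rho=\nu$. Let $\cT$ be the convex set of all coordinatewise maps with $T_i\in\cC^1(\R)$ and $T_i'>0$. For $T\in\cT$, the product measure $T_\sharp\rho$ has density $\rho(u)/\prod_iT_i'(u_i)$ at the point $T(u)$. Hence
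\begin{equation}\label{eq:KL}
  \kl{T_\sharp\rho}{\pi}=\int\Big[V(T)-\sum_{i=1}^d\log T_i'+\log(Z\rho)\Big]\dd\rho\in[0,\infty].
\end{equation}
The bracket equals $\log\frac{\mathrm{d}T_\sharp\rho}{\mathrm{d}\pi}\circ T$, so its negative part is always integrable.

\section{Main Results}\label{sec:results}

\subsection{Lipschitz Stability}

\begin{theorem}\label{thm:Lip}
Let $V,\tilde V\in\cC^1(\R^d)$ be $\alpha$-convex and $\tilde\alpha$-convex, respectively. Assume that $W:=\tilde V-V$ satisfies
\begin{equation}\label{eq:growth}
  |\nabla W(x)|\le Ce^{c|x|^2},\quad x\in\R^d,\qquad\text{for some } C<\infty \text{ and } 0<c<\tilde\alpha/2.
\end{equation}
Let $\nu^*,\tilde\nu^*$ be optimizers for $V,\tilde V$, with transport maps $T,\tilde T$. Then
\begin{equation}\label{eq:Lip}
  \cW_2(\tilde\nu^*,\nu^*)\le\|T-\tilde T\|_{L^2(\rho)}\le\frac{\|\nabla\tilde V-\nabla V\|_{L^2(\tilde\nu^*)}}{\alpha}.
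\end{equation}
\end{theorem}

Taking $\tilde V=V$ shows that the optimizer is unique, with no growth condition on $V$.

\begin{remark}
The theorem in \cite[Section~2.1.1]{SWGN} assumes that $V,\tilde V\in\cC^2(\R^d)$ and
\begin{equation}\label{eq:growthSWGN}
  \int\big(|\nabla V(x)|^2+|\nabla\tilde V(x)|^2\big)e^{-\tilde\alpha|x|^2/2}\dd x<\infty.
\end{equation}
By Lemma~\ref{lem:growth}, this implies \eqref{eq:growth} with $c=\tilde\alpha/3$. Thus Theorem~\ref{thm:Lip} contains that result, for all values of $\alpha$ and $\tilde\alpha$.
\end{remark}

Let $\cR(V)=\log Z-\kl{\nu^*}{\pi}$ be the maximal evidence lower bound, called the reward function in \cite{SWGN}.

\begin{corollary}\label{cor:reward}
Under the assumptions of Theorem~\ref{thm:Lip},
\[
  0\le\cR(V)-\cR(\tilde V)-\int W\dd\tilde\nu^*\le\frac{1}{2\alpha}\|\nabla W\|_{L^2(\tilde\nu^*)}^2.
\]
\end{corollary}

This implies both bounds of \cite[Section~2.1.2]{SWGN}, without their dimension-dependent term. For bounded Hessians, it can also be deduced from the projected log-Sobolev inequality of \cite{Lac}.

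\subsection{Differentiability of the MFVI Optimizer}

We identify $R=(R_1,\dots,R_d)$ with the map $u\mapsto(R_i(u_i))_{i\le d}$ and write $R'=(R_i'(u_i))_{i\le d}$. The Gaussian Sobolev space $\cH$ is the completion of $(\cC_c^\infty(\R))^d$ under the norm $\|R\|_\cH^2=\|R\|_{L^2(\rho)}^2+\|R'\|_{L^2(\rho)}^2$.

\begin{theorem}\label{thm:diff}
Let $\Theta$ be an open interval. For $\theta\in\Theta$, let $V_\theta\in\cC^2(\R^d)$ satisfy $\alpha\mathrm{I}_d\preceq\nabla^2V_\theta\preceq\beta\mathrm{I}_d$, where $0<\alpha\le\beta$, and let $T^\theta$ be the transport map of its optimizer. Let $\gamma=\cN(0,(1+\varepsilon)\alpha^{-1}\mathrm{I}_d)$ for some $\varepsilon>0$, and assume that $\theta\mapsto\nabla V_\theta\in L^2(\gamma)$ is differentiable at $\theta_0$ with derivative $G$.

Then $\theta\mapsto T^\theta\in\cH$ is differentiable at $\theta_0$. With $T=T^{\theta_0}$, its derivative is the unique $S\in\cH$ such that
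\begin{equation}\label{eq:derivative}
  \int\Big[\ip{\nabla^2V_{\theta_0}(T)S}{R}+\sum_{i=1}^d\frac{S_i'R_i'}{(T_i')^2}\Big]\dd\rho=-\int\ip{G(T)}{R}\dd\rho\qquad\text{for all }R\in\cH.
\end{equation}
\end{theorem}

\begin{remark}
The theorem in \cite[Section~2.3]{SWGN} has the same conclusion and three further assumptions: $V_\theta\to V_{\theta_0}$ pointwise, $G$ is Lipschitz, and $\|\nabla V_\theta-\nabla V_{\theta_0}\|_{L^p(\gamma)}=O(|\theta-\theta_0|)$ for some $p>2$.
\end{remark}

\section{Proof of Lipschitz Stability}\label{sec:Lip}

We need only two facts about an optimizer: it has Gaussian tails, and its transport map lies in $\cT$. Both follow from the familiar coordinatewise Gibbs formula (cf.\ \cite{LMY}), whose proof we include.

\begin{lemma}\label{lem:Gibbs}
Let $\nu$ be an optimizer for an $\alpha$-convex function $V:\R^d\to\R$. Then $\int e^{c|x|^2}\dd\nu<\infty$ for all $c<\alpha/2$, the transport map of $\nu$ belongs to $\cT$, and
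\begin{equation}\label{eq:Gibbs}
  \nu_i\propto e^{-U_i},\qquad U_i(x_i):=\int V(x)\,\nu_{-i}(\mathrm{d}x_{-i})\in(-\infty,\infty].
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<b<\alpha/2$, so that $\hat V=V-b|\cdot|^2$ is bounded below, and let $m=\cN(0,1/(2b))$. For any product measure $\mu$,
\[
  \kl{\mu}{\pi}=\sum_{j=1}^d\kl{\mu_j}{m}+\int\hat V\dd\mu+\text{const},
\]
where every term is bounded below. If $\mu_{-i}=\nu_{-i}$, this equals $\kl{\mu_i}{g_i}+\text{const}$ for the probability measure $g_i\propto\exp(-\int\hat V\dd\nu_{-i})\,m$. Optimality forces $\nu_i=g_i$. In particular, $\nu_i$ is bounded by a multiple of $m$, which gives the moment bound because $b$ is arbitrary. Writing out $m$ gives \eqref{eq:Gibbs}. As $U_i$ is convex, $\nu_i$ is concentrated on an open interval where its density is positive and continuous. Hence $F_i^{-1}\circ\Phi$ is $\cC^1$ with positive derivative.
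\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lip}]
Let $\Delta=T-\tilde T$ and $D=\|\Delta\|_{L^2(\rho)}<\infty$. Since $(T,\tilde T)_\sharp\rho$ is a coupling, $\cW_2(\tilde\nu^*,\nu^*)\le D$. For $t\in[0,1]$, set
\[
  X_t=\tilde T+t\Delta\in\cT,\qquad\mu_t=(X_t)_\sharp\rho,\qquad f(t)=\kl{\mu_t}{\pi},\qquad w(t)=\int W(X_t)\dd\rho.
\]
Each $\mu_t$ is a product measure, with $\mu_0=\tilde\nu^*$ and $\mu_1=\nu^*$.

\emph{Step 1: The slope of $w$.} By \eqref{eq:growth}, $|W(x)|\le|W(0)|+C|x|e^{c|x|^2}$, so $W(X_0)$ is integrable by Lemma~\ref{lem:Gibbs}. As $|X_t|^2\le|\tilde T|^2+t|T|^2$, we have for $t\le\delta$ that
\[
  |\partial_tW(X_t)|\le Ce^{c|\tilde T|^2}\cdot|\Delta|e^{c\delta|T|^2}.
\]
By Lemma~\ref{lem:Gibbs}, the first factor is in $L^p(\rho)$ for some $p>1$, and the second is in $L^{p/(p-1)}(\rho)$ once $\delta>0$ is small. Thus $w$ is finite on $[0,\delta]$, and dominated convergence gives
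\begin{equation}\label{eq:w}
  w'(0+)=\int\ip{\nabla W(\tilde T)}{\Delta}\dd\rho\le D\,\|\nabla W\|_{L^2(\tilde\nu^*)}.
\end{equation}

\emph{Step 2: Comparison of slopes.} With $\tilde\pi=\tilde Z^{-1}e^{-\tilde V}$, we have
\begin{equation}\label{eq:sum}
  \kl{\mu_t}{\tilde\pi}=f(t)+w(t)+\log(\tilde Z/Z),\qquad t\in[0,\delta].
\end{equation}
By the optimality of the two endpoints, $f+w$ has a finite minimum on $[0,\delta]$ at $t=0$, and $f$ has a finite minimum on $[0,1]$ at $t=1$. Moreover, $f(t)-\frac\alpha2D^2t^2$ is convex by \eqref{eq:KL}, because $V$ is $\alpha$-convex and $-\log$ is convex. Hence $f$ is finite on $[0,1]$, its one-sided derivatives exist in $[-\infty,\infty]$, and
\[
  f'(0+)\ge-w'(0+),\qquad f'(1-)\le0,\qquad f'(0+)+\alpha D^2\le f'(1-).
\]
Together these give $\alpha D^2\le w'(0+)$, and \eqref{eq:Lip} follows from \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reward}]
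By \eqref{eq:sum} at $t=0$, the quantity to be bounded is $f(0)-f(1)\ge0$. Strong convexity and \eqref{eq:w} yield
\[
  f(0)-f(1)\le-f'(0+)-\frac\alpha2D^2\le D\,\|\nabla W\|_{L^2(\tilde\nu^*)}-\frac\alpha2D^2\le\frac{1}{2\alpha}\|\nabla W\|^2_{L^2(\tilde\nu^*)}.\qedhere
\]
\end{proof}

\section{Proof of Differentiability}\label{sec:diff}

We first record what a bounded Hessian implies for a single optimizer. Versions of these facts also appear in \cite{SWGN}.

\begin{lemma}\label{lem:smooth}
Let $V\in\cC^2(\R^d)$ satisfy $\alpha\mathrm{I}_d\preceq\nabla^2V\preceq\beta\mathrm{I}_d$, and let $\nu=T_\sharp\rho$ be its optimizer, with transport map $T$. Let $\gamma$ be as in Theorem~\ref{thm:diff}.
\begin{enumerate}
\item[(a)] We have $\beta^{-1/2}\le T_i'\le\alpha^{-1/2}$ for all $i$. In particular, $T\in\cH$.
\item[(b)] We have $\int\ip{\nabla V(T)}{R}\dd\rho=\int\sum_iR_i'/T_i'\dd\rho$ for all $R\in\cH$.
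\item[(c)] We have $\nu\le K\gamma$, where $K$ depends only on $\alpha,\beta,d,\varepsilon$ and an upper bound for $\|T\|_{L^2(\rho)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $U_i$ in \eqref{eq:Gibbs} is finite, and differentiating under the integral shows that it is $\cC^2$ with $\alpha\le U_i''\le\beta$. Now apply Lemma~\ref{lem:Caf}.

(b) If $R\in(\cC_c^\infty(\R))^d$, then $T+tR\in\cT$ for small $|t|$. Differentiating \eqref{eq:KL} along this line at its minimum $t=0$ gives the identity. Both sides are continuous in $R\in\cH$, since $\nabla V(T)\in L^2(\rho)$ and $1/T_i'$ is bounded.

(c) By (a), $\nu(T(u))\le\beta^{d/2}\rho(u)$ and $|T(u)-T(0)|\le\alpha^{-1/2}|u|$. Thus
\[
  \nu(x)\le\beta^{d/2}e^{-\alpha|x-T(0)|^2/2},\qquad|T(0)|\le\|T\|_{L^2(\rho)}+\sqrt{d/\alpha}.
\]
The claim follows from $|x-y|^2\ge|x|^2/(1+\varepsilon)-|y|^2/\varepsilon$ with $y=T(0)$.
\end{proof}

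\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Assume that $\theta_0=0$. For $\theta\ne0$, set
\[
  S_\theta=\frac{T^\theta-T}{\theta},\qquad G_\theta=\frac{\nabla V_\theta-\nabla V_0}{\theta}.
\]
All limits below are taken as $\theta\to0$. By assumption, $G_\theta\to G$ in $L^2(\gamma)$.

\emph{Step 1: The right-hand side converges.} The gradients $\nabla V_\theta$ grow linearly, so Theorem~\ref{thm:Lip} applies with $(V,\tilde V)=(V_\theta,V_0)$. Together with Lemma~\ref{lem:smooth}(c) for $V_0$, it shows that $T^\theta\to T$ in $L^2(\rho)$. Hence Lemma~\ref{lem:smooth}(c) holds with a single constant $K$ for all small $\theta$. For any Lipschitz map $g:\R^d\to\R^d$, it follows that
\[
  \|G_\theta(T^\theta)-G(T)\|_{L^2(\rho)}\le\sqrt K\big(\|G_\theta-g\|_{L^2(\gamma)}+\|G-g\|_{L^2(\gamma)}\big)+\mathrm{Lip}(g)\|T^\theta-T\|_{L^2(\rho)}.
\]
Lipschitz maps are dense in $L^2(\gamma)$, so $G_\theta(T^\theta)\to G(T)$ in $L^2(\rho)$.

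\emph{Step 2: A linear equation for $S_\theta$.} Define the matrix fields
\[
  A_\theta=\int_0^1\nabla^2V_0\big(T+s(T^\theta-T)\big)\dd s,\qquad a_\theta=\operatorname{diag}\Big(\frac{1}{T_i'\,(T_i^\theta)'}\Big)_{i\le d},
\]
and the bilinear form $\cB_\theta(Q,R)=\int[\ip{A_\theta Q}{R}+\ip{a_\theta Q'}{R'}]\dd\rho$ on $\cH$. Both matrices are symmetric with eigenvalues in $[\alpha,\beta]$, so
\begin{equation}\label{eq:coercive}
  \alpha\|R\|_\cH^2\le\cB_\theta(R,R)\le\beta\|R\|_\cH^2.
\end{equation}
The left-hand side of \eqref{eq:derivative} is $\cB_0(S,R)$. By the Riesz representation theorem, that equation has a unique solution $S\in\cH$. Subtracting the identities of Lemma~\ref{lem:smooth}(b) for $V_\theta$ and $V_0$, and dividing by $\theta$, we obtain
\begin{equation}\label{eq:linear}
  \cB_\theta(S_\theta,R)=-\int\ip{G_\theta(T^\theta)}{R}\dd\rho\qquad\text{for all }R\in\cH.
\end{equation}
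The choice $R=S_\theta$ and Step~1 show that $\|S_\theta\|_\cH$ stays bounded. Thus $T^\theta\to T$ in $\cH$, and therefore $A_\theta\to A_0$ and $a_\theta\to a_0$ in $\rho$-measure.

\emph{Step 3: Passage to the limit.} For $R=S_\theta-S$, equations \eqref{eq:derivative} and \eqref{eq:linear} give
\[
  \cB_\theta(R,R)=\int\ip{G(T)-G_\theta(T^\theta)}{R}\dd\rho+(\cB_0-\cB_\theta)(S,R).
\]
By \eqref{eq:coercive} and the Cauchy--Schwarz inequality,
\[
  \alpha\|S_\theta-S\|_\cH\le\|G_\theta(T^\theta)-G(T)\|_{L^2(\rho)}+\|(A_\theta-A_0)S\|_{L^2(\rho)}+\|(a_\theta-a_0)S'\|_{L^2(\rho)}.
\]
The first term tends to zero by Step~1. The other two tend to zero by dominated convergence, since $S$ is fixed and the matrices are uniformly bounded.
\end{proof}

\section{Technical Lemmas}\label{sec:tech}

The first lemma, applied to $V$ and to $\tilde V$, shows that \eqref{eq:growthSWGN} implies \eqref{eq:growth}.

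\begin{lemma}\label{lem:growth}
Let $V\in\cC^1(\R^d)$ be convex and $M:=\int|\nabla V(x)|^2e^{-\tilde\alpha|x|^2/2}\dd x<\infty$. Then $|\nabla V(x)|\le Ce^{\tilde\alpha|x|^2/3}$ for some constant $C$.
\end{lemma}

\begin{proof}
For $|z|\le1$, monotonicity of $\nabla V$ gives $\ip{\nabla V(x)}{z}_+\le|\nabla V(x+z)|$. Squaring and integrating over the unit ball yields $c_d|\nabla V(x)|^2\le Me^{\tilde\alpha(|x|+1)^2/2}$ for a constant $c_d>0$.
\end{proof}

The second lemma is the one-dimensional case of Caffarelli's theorem \cite{Caf}. We recall a classical proof, which compares isoperimetric profiles.

\begin{lemma}\label{lem:Caf}
Let $p\propto e^{-U}$ be a probability density on $\R$ with distribution function $F$, where $U\in\cC^2(\R)$ and $0<\alpha\le U''\le\beta$. Then $\beta^{-1/2}\le(F^{-1}\circ\Phi)'\le\alpha^{-1/2}$.
\end{lemma}

\begin{proof}
The functions $I=p\circ F^{-1}$ and $J=\rho_1\circ\Phi^{-1}$ are positive on $(0,1)$ and tend to zero at both endpoints. They satisfy $II''=-U''\circ F^{-1}$ and $JJ''=-1$. At a negative minimum of $I-\sqrt\alpha J$, the second derivative would be at most $-\alpha/I+\sqrt\alpha/J<0$, which is impossible. At a positive maximum of $I-\sqrt\beta J$, it would be at least $-\beta/I+\sqrt\beta/J>0$, which is also impossible. Hence $\sqrt\alpha J\le I\le\sqrt\beta J$, and it remains to note that $(F^{-1}\circ\Phi)'=(J/I)\circ\Phi$.
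\end{proof}

\end{document}
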